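# Lowering the Scaling of FP-LAPW Calculations

Claude

*Autonomous unpublished manuscript*

**Abstract.** One self-consistency cycle of the full-potential linearized augmented plane wave (FP-LAPW) method costs $O(N^3)$ operations for $N$ atoms. Earlier optimizations reduced the prefactor. Here the exponent is lowered, with proven error bounds, for arbitrary atomic positions and for metals at positive temperature.

The density is written as a telescoping sum over increasingly sharp plane-wave cutoffs, and each term is evaluated on a thinned reciprocal lattice. With a smooth cutoff, whose eigenvalues are bracketed by those of two conventional calculations, the cost is $N$ times a polynomial in the cutoff, the inverse temperature and $\log(N/\varepsilon)$. Here $\varepsilon$ is the error per atom. This holds despite the ill-conditioning of the overlap matrix. For the unmodified LAPW basis at fixed cutoff and temperature, the cost is $N^{5/3}$ for bulk cells and $N^{3/2}$ for slabs, up to powers of $\log(N/\varepsilon)$. A randomized variant costs $N/\varepsilon$, up to the same factors.

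## METHOD SUMMARY

*Nature of the physical problem.* The valence density, band energy and grand potential of a given FP-LAPW Hamiltonian, with or without local orbitals.

*Method of solution.* Pole expansion, telescoping over soft cutoffs, sampling of the reciprocal lattice, and preconditioned matrix-free linear solves.

*Restrictions.* The muffin-tin spheres must not touch. The results are operation counts in exact arithmetic. No program or timing is reported.

## LONG WRITE-UP

## 1 Introduction

The LAPW method [2] and its extensions by local orbitals [3] set the standard of precision for density-functional calculations of solids. Petersen et al. [1] accelerated the two expensive parts of the WIEN code: the eigenvalue problem (LAPW1) and the generation of the density (LAPW2). Blocked matrix products and iterative diagonalization gave a factor of 4.8 for a 72-atom slab, while the cost remained cubic.

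Better preconditioners [4] and faster matrix assembly [5] followed. It is also long known that the Hamiltonian can be applied without storing it [6, 7]. All these methods compute $O(N)$ orthogonal eigenvectors and so remain cubic. Measured exponents are between 2.8 and 3.0 [8], and the ill-conditioned overlap matrix is a recognized obstacle to iterative solvers [9].

For localized bases, diagonalization can be avoided by linear-scaling methods [10], selected inversion [11] or probing [12]. These rely on sparsity or on rapid decay of the density matrix. LAPW has neither. Its matrices are dense, and its sharp spherical cutoff produces an $r^{-2}$ tail in the density matrix even for free electrons. Without locality, known techniques offer two routes. One can apply the Fermi function to every basis vector, at a cost of about $N^2$, or to random vectors [13], at a cost of about $N/\varepsilon^2$. This paper improves on both.

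Several ingredients have precedents.

- Soft cutoffs were used to make energies and bands smooth [14].
- Wang et al. [15] evaluate densities of states of incommensurate systems by trapezoidal quadrature in reciprocal space. This is the closest precedent for the sampling used here.
- A hierarchy of cutoff energies reduces the variance of stochastic calculations in [16].
- Complex Bloch vectors are the device of Combes and Thomas [17].
- Applying an operator through its interpolated symbol goes back at least to [18].

What is new, to my knowledge, is the telescoping in the *width* of the cutoff, the estimates that make the sampling insensitive to the overlap conditioning, the preconditioner, and the resulting cost bounds.

Sections 2 and 3 fix the problem. Section 4 develops the algorithm. Section 5 states the main theorem and compares costs.

## 2 Density-Functional Theory

Each cycle solves the Kohn–Sham equations in a given potential and forms

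$$n_F=\sum_i F(\epsilon_i)\,|\psi_i|^2 . \tag{1}$$

We treat one spin and one $\mathbf k$-point, with $\hbar^2/2m_e=1$, temperature $T$ and chemical potential $\mu$. The function $F(E)$ is one of

$$\frac1{1+e^{(E-\mu)/T}},\qquad \frac E{1+e^{(E-\mu)/T}},\qquad -T\log\big(1+e^{-(E-\mu)/T}\big).$$

The first gives the electron density. For the other two, the integral of $n_F$ is the band energy and the grand potential, respectively. Each $F$ is analytic for $|\mathrm{Im}\,z|\le 3\pi T/4$. For bounded $\mu$ and $T$ it satisfies there

$$|F(z)|\le C(1+|z|)\min\{1,e^{-(\mathrm{Re}\,z-\mu)/T}\}.$$

## 3 The FP-LAPW Method

**Geometry.** The cell has edges $|\mathbf a_1|\asymp|\mathbf a_2|\asymp L$ and $1\lesssim|\mathbf a_3|\lesssim L$, and volume $\Omega\asymp L^2|\mathbf a_3|\asymp N$. Thus $L\asymp N^{1/3}$ for a bulk cell, and $L\asymp N^{1/2}$ for a slab of fixed thickness. The reciprocal basis has $|\mathbf b_i|\asymp1/|\mathbf a_i|$.

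The muffin-tin radii $s_I$ come from a fixed finite list. For a fixed $s_0>0$, the balls of radius $s_I+s_0$ about the atoms $\mathbf R_I$ are disjoint, periodic images included. The positions are otherwise arbitrary. We write $\mathbf r_I=\mathbf r-\mathbf R_I$, and IR denotes the interstitial region.

**Basis.** A vector $x=(c,d)$ consists of plane-wave coefficients $c_{\mathbf G}$ and local-orbital coefficients $d_I$. We write $\xi=\mathbf k+\mathbf G$ and

$$u=\Omega^{-1/2}\sum_{\mathbf G}c_{\mathbf G}e^{i\mathbf G\cdot\mathbf r},\qquad f=e^{i\mathbf k\cdot\mathbf r}u .$$

Each sphere carries a bounded number of orthonormalized functions, built from the $u_lY_{lm}$, the $\dot u_lY_{lm}$ and the local orbitals. Up to a phase $e^{i\mathbf k\cdot\mathbf R_I}$, which cancels everywhere, their coefficients are

$$\alpha_I=\Gamma_I\,t_I[e^{i\mathbf k\cdot\mathbf r_I}u]+Z_Id_I . \tag{2}$$

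Here $t_I$ lists the components with $l\le l_{\max}$ of the value and the radial slope on the sphere surface. The matching matrix $\Gamma_I$ is uniformly bounded, and $Z_I$ is an isometry. This covers LAPW, LAPW+LO and APW+lo.

Define

$$J_{\mathbf k}x=(u|_{\rm IR},\alpha_1,\dots,\alpha_N),\qquad D_{\mathbf k}x=(\nabla+i\mathbf k)u|_{\rm IR}.$$

The overlap and Hamiltonian matrices are

$$S=J^*J,\qquad H=D^*D+J^*\mathcal VJ,\qquad \mathcal V=V\oplus h_1\oplus\dots\oplus h_N . \tag{3}$$

The Hermitian matrix $h_I$ contains the kinetic energy and the full non-spherical potential of sphere $I$. The interstitial potential $V$ is a real Fourier series with cutoff $O(K)$. We assume $|V|,\|h_I\|,|\mu|\le C_0$.

The conventional calculation solves $Hx_i=\epsilon_iSx_i$ with $|\xi|\le K$. Its dimension is $O(K^3N)$, and all $\epsilon_i\ge-C_0$.

**Density.** For two elements $y,y'$ of the target space of $J$, let $n[y,y']$ consist of the function $y\,\overline{y'}$ on the IR and the matrices $\rho_I=\alpha_I\alpha_I'^{\,*}$. Then (1) reads $n_F=\sum_iF(\epsilon_i)\,n[Jx_i,Jx_i]$, with $S$-orthonormal $x_i$. Errors are measured in the norm

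$$\|n\|=\int_{\rm IR}|n|+\sum_I\|\rho_I\|_{\rm tr},$$

which dominates the $L^1$ norm of the all-electron density. The map $|y\rangle\langle y'|\mapsto n[y,y']$ extends linearly to trace-class operators. By the Cauchy–Schwarz inequality, $\|n[R]\|\le\|R\|_{\rm tr}$.

## 4 Improving the scaling

### 4.1 Strategy and conventions

With a soft cutoff of width $\delta$, the contribution of a plane wave to the density varies slowly with $\xi$. Samples spaced about $\delta$ apart therefore suffice. Halving $\delta$ changes the problem only in a shell of thickness about $\delta$, which holds about $\delta^{-2}$ samples. At $\delta\approx1/L$ the whole shell can be summed.

Let $K\ge2$ and $0<\varepsilon,T\le\frac12$. Fix $\sigma\in(0,1]$ and put $K_\pm=K\pm\sigma$. Constants $c,C>0$ depend only on $\sigma$ and the fixed data of Section 3. Set

$$\Lambda=C_1\Big(K+\log\frac N{\varepsilon T}\Big),\qquad\theta=\frac{\pi T}2 .$$

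The notation $\tilde O(X)$ means $X$ times a fixed polynomial in $K$, $1/T$ and $\Lambda$.

Let $\kappa\ge1$ be a number such that, for all real $\mathbf k$,

$$\int_\Omega|f|^2\le\kappa\int_{\rm IR}|f|^2\qquad\text{whenever $f$ has only wave vectors }|\xi|\le K_+ . \tag{4}$$

This constant measures the near linear dependence of the basis. We may and do take $\kappa\le e^{CK}$, independently of $N$.

To see this, we use Kovrijkine's theorem [19, Thm. 3]. If a set $E\subset\mathbb R^3$ fills a fraction at least $\eta$ of every cube of side $a$, and $\hat g$ is supported in a cube of side $b$, then

$$\|g\|_{L^2(E)}\ge(\eta/C)^{C(1+ab)}\|g\|_{L^2(\mathbb R^3)} .$$

The IR is such a set, because it contains the collars $s_I\le r_I\le s_I+s_0$. Apply the theorem to $g=f(\mathbf r)\varphi(t\mathbf r)$, with $\varphi$ a band-limited Schwartz function, and let $t\to0$. This gives (4).

A quantity is *negligible* if it is at most $\tilde O(1)(N\kappa)^Ce^{-c\Lambda}$. The constant $C_1$ is chosen last. It makes each of the finitely many negligible bounds below smaller than any prescribed fixed power of $\varepsilon T/(N\kappa K\Lambda)$.

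### 4.2 Soft cutoffs

Put $\langle\xi\rangle=(1+\xi\cdot\xi)^{1/2}$. A weight $w(\xi)\in[0,1]$ is *admissible* if $w(\xi)\le e^{-|\xi|}$ for $|\xi|>K_+$. It defines a diagonal penalty $p=1/w-1$. Coefficients with $w=0$ are constrained to vanish. On local orbitals, $w=1$ and $p=0$.

We use the sharp weight $\chi=1_{|\xi|\le K}$, the weight $w_{-1}=0$, and, for $j\ge0$,

$$w_j=\frac1{1+p_j},\qquad p_j=e^{q/\delta_j},\qquad q=\langle\xi\rangle-\langle K\rangle,\qquad \delta_j=\frac{2^{-j}\sigma}{2(K+1)\Lambda}. \tag{5}$$

The slope of $\langle t\rangle$ is at least $2^{-1/2}$ for $t\ge1$. Hence

$$w_j\le e^{-\Lambda|\xi|}\quad(|\xi|\ge K_+),\qquad p_j\le e^{-\Lambda}\quad(|\xi|\le K_-). \tag{6}$$

In particular, all these weights are admissible. Introduce the energy norm and a Sobolev norm,

$$|x|_w^2=\|Dx\|^2+\|Jx\|^2+\sum p(\xi)|c_{\mathbf G}|^2,\qquad\|x\|_+^2=\sum\langle\xi\rangle^4|c_{\mathbf G}|^2+\sum|d_I|^2,$$

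and let $\|\cdot\|_-$ be dual to $\|\cdot\|_+$. The trace inequality on the collars gives $\|Dx\|+\|Jx\|\le C\|x\|_+$.

The first estimate below is the key one, because it does not contain $\kappa$.

**Lemma 1.** *For real $\mathbf k$ and admissible $w$,*

$$\sum_I\int_{r_I=s_I}\big(|f|^2+|\partial_rf|^2\big)\le CK^6|x|_w^2,\qquad\|x\|_+^2\le CK^6\kappa\,|x|_w^2 . \tag{7}$$

*Proof.* Split $f=f_1+f_2$, where $f_1$ contains the wave vectors $|\xi|\le K_+$. For the others, $p\ge c\langle\xi\rangle^4$. Hence $\|f_2\|_{H^2}\le C|x|_w$, which bounds the surface terms of $f_2$. It also gives $\|f_1\|_{\rm IR}\le C|x|_w$.

On a radial segment through a collar, write $f_1$ as $\phi(t)$, $0\le t\le s_0$. Let $P$ be its Taylor polynomial of degree less than $m$ at $t=0$. Expansion in Legendre polynomials gives

$$|\phi(0)|^2+|\phi'(0)|^2=|P(0)|^2+|P'(0)|^2\le Cm^6\|P\|^2_{L^2(0,s_0)} .$$

Taylor's formula gives $\|\phi-P\|_{L^2}\le (s_0^m/m!)\,\|\phi^{(m)}\|_{L^2}$.

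Integrate over directions and sum over spheres. Since $\int_\Omega|\nabla^mf_1|^2\le K_+^{2m}\kappa\|f_1\|_{\rm IR}^2$, the surface terms of $f_1$ are at most

$$Cm^6\Big[1+\kappa\Big(\frac{(K_+s_0)^m}{m!}\Big)^2\Big]\|f_1\|_{\rm IR}^2 .$$

As $\kappa\le e^{CK}$, the bracket is at most 2 for some $m=O(K)$. This proves the first inequality.

The second follows from (4) for $f_1$, from the bound on $f_2$, and from $|d_I|\le|\alpha_I|+C|t_I|$. ∎

From now on, $A$ denotes one of

$$A(z)=H-zS\quad(|\mathrm{Im}\,z|=\theta,\ |z|\le C\Lambda),\qquad A_\lambda=D^*D+J^*J+\lambda\quad(0\le\lambda\le1).$$

The second family is needed only for the preconditioner. Let $\mathcal G_w=(A+p)^{-1}$, understood as the inverse of a form on the vectors with $|x|_w<\infty$.

**Lemma 2.** *For admissible $w$, the operator $\mathcal G_w$ maps the dual of the energy norm to the energy norm with norm at most $\gamma=C\Lambda/T$. In particular $\|\mathcal G_w\|_{-\to+}=\tilde O(\kappa)$. Put $X_w=1-\mathcal G_w(A-1)$ and $Y_w=1-(A-1)\mathcal G_w$. For admissible $v$ and $w$,*

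$$\mathcal G_w-\mathcal G_v=X_w\,(w-v)\,Y_v . \tag{8}$$

*Proof.* For $A=A(z)$, let $B=\langle x,(A+p)x\rangle$. Then $\theta\|Jx\|^2\le|B|$ and

$$|x|_w^2\le|B|+(C_0+1+|z|)\|Jx\|^2\le\gamma|B| .$$

For $A_\lambda$ the inequality $|x|_w^2\le|B|$ is immediate. The Lax–Milgram lemma and (7) give the norm bounds.

The equation $(A+p)x=b$ reads componentwise $x=w\,(b-(A-1)x)$, also where $w=0$. Thus $\mathcal G_w=wY_w$. The adjoint equation gives $\mathcal G_w=X_ww$. Therefore

$$X_w(w-v)Y_v=\mathcal G_wY_v-X_w\mathcal G_v=\mathcal G_w-\mathcal G_v.\qquad∎$$

**Truncation.** Let $\tilde w_j$ be $w_j$ restricted to $|\xi|\le K_+$. By (6) and (8),

$$\|\mathcal G_{w_j}-\mathcal G_{\tilde w_j}\|_{-\to+}\le\tilde O(\kappa^2)\,\sup_\xi\,\langle\xi\rangle^4|w_j-\tilde w_j|, \tag{9}$$

which is negligible. The analysis uses the analytic weights $w_j$. The algorithm uses $\tilde w_j$, so that all its linear systems have dimension $O(K^3N)$.

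For complex $\mathbf k$, continue the forms analytically by replacing $J^*$ with $J_{\bar{\mathbf k}}^*$ and $D^*$ with $D^*_{\bar{\mathbf k}}$.

**Lemma 3.** *Let $j\ge0$, $w\in\{w_{j-1},w_j\}$ and $\tau_j=c\,\delta_j/(\gamma\Lambda K^3)$. For every real $\mathbf k$, the operator $\mathcal G_w(\mathbf k+\zeta)$ is analytic for complex $|\zeta|\le\tau_j$. Its norm there is at most $2\gamma$, in the energy norms at $\mathbf k$. Moreover $|w(\xi+\zeta)|\le2w(\xi)$.*

*Proof.* By (2) and the first inequality in (7),

$$\|(J_{\mathbf k+\zeta}-J_{\mathbf k})x\|\le CK^3|\zeta|\,|x|_w,\qquad\|(D_{\mathbf k+\zeta}-D_{\mathbf k})x\|\le|\zeta|\,|x|_w .$$

So the form $A$ changes by at most $C\Lambda K^3|\zeta|\,|x'|_w|x|_w$.

Next, $|\langle\xi+\zeta\rangle-\langle\xi\rangle|\le C|\zeta|$ uniformly in $\xi$. So each $p(\xi)$ changes by at most $C(|\zeta|/\delta_j)\,p(\xi)$, which also gives the bound on $w$. For $w_{-1}$ there is no penalty term.

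For small $c$, the total perturbation has norm at most $1/(2\gamma)$, and the Neumann series converges. ∎

These local continuations agree on overlaps, because they solve the same equation.

### 4.3 LAPW2: Generating the electron density

#### 4.3.1 Pole expansion

The following is a simple version of the standard pole expansion [11].

**Lemma 4.** *There are $\tilde O(1)$ nodes $z_m$, with $|\mathrm{Im}\,z_m|=\theta$ and $|z_m|\le C\Lambda$, and weights with $\sum|\omega_m|\le C\Lambda^2$, such that*

$$F(E)-\sum_m\frac{\omega_m}{E-z_m}$$

*is negligible uniformly for $E\ge-C_0$.*

*Proof.* Put $\mu_-=-C_0-T\Lambda$ and $F_1(z)=F(z)/(1+e^{-(z-\mu_-)/T})$. For $E\ge-C_0$ we have $|F-F_1|\le Ce^{-\Lambda}$.

The function $F_1$ decays exponentially at both ends of the strip. So $F_1(E)$ is its Cauchy integral over the lines $\mathrm{Im}\,z=\pm\theta$. The integrand is analytic within $\theta/2$ of each line. By Poisson summation, the trapezoidal rule with step $\theta/\Lambda$ has negligible error. Nodes with $\mathrm{Re}\,z\notin[\mu_--T\Lambda,\ \mu+T\Lambda]$ contribute negligibly and are dropped. ∎

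Let $R_w(z)=J\mathcal G_wJ^*$, with $A=A(z)$. Lemma 2 gives $\|R_w\|\le\gamma$. For the sharp weight,

$$R_\chi(z)=\sum_i\frac{|Jx_i\rangle\langle Jx_i|}{\epsilon_i-z}.$$

Hence $n_F=\sum_m\omega_m\,n[R_\chi(z_m)]$ up to a negligible error. It remains to treat one node $z$.

#### 4.3.2 The telescoping sum

Let $e_\xi$ be the unit vector of the plane wave $\xi$, and define

$$y_w(\xi,z)=JX_w(z)e_\xi=J\big[e_\xi-\mathcal G_w(A(z)-1)e_\xi\big].$$

Computing it requires one linear solve. Since $Y_v(z)=X_v(\bar z)^*$, Eq. (8) becomes

$$R_w-R_v=\sum_{\xi}(w-v)(\xi)\;|y_w(\xi,z)\rangle\langle y_v(\xi,\bar z)| . \tag{10}$$

By (7), the functional $(A-1)e_\xi$ has dual energy norm $\tilde O(\sqrt\kappa)\langle\xi\rangle$. Therefore

$$\|y_w(\xi,z)\|\le\tilde O(\sqrt\kappa)\,\langle\xi\rangle , \tag{11}$$

and (10) converges in trace norm. For any final level $j_*$,

$$R_\chi=R_{w_{-1}}+\sum_{j=0}^{j_*}(R_{w_j}-R_{w_{j-1}})+(R_\chi-R_{w_{j_*}}). \tag{12}$$

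The first term is $\bigoplus_IZ_I(Z_I^*h_IZ_I-z)^{-1}Z_I^*$, which costs $O(N)$ operations.

#### 4.3.3 Thinning the reciprocal lattice

The plane wave $\xi=\mathbf k+\mathbf G$ can equally be regarded as the plane wave $\mathbf G=0$ at Bloch vector $\xi$. This relabeling multiplies $u$, $\alpha_I$ and $d_I$ by phases that cancel in $n[\cdot,\cdot]$. In this way

$$\Phi_j(\xi)=(w_j-w_{j-1})(\xi)\;n\big[y_{w_j}(\xi,z),\,y_{w_{j-1}}(\bar\xi,\bar z)\big]$$

is defined for every $\xi\in\mathbb R^3$. By (10), the density of the $j$-th term of (12) is the lattice sum of $\Phi_j$.

By Lemma 3, $\Phi_j$ is analytic for $|\mathrm{Im}\,\xi|\le\tau_j$, and (11) holds there as well. With (6) we get

$$\|\Phi_j(\xi)\|\le\tilde O(\kappa)\,e^{-|\mathrm{Re}\,\xi|/K}. \tag{13}$$

Put $\nu_i=\max\{1,\lfloor\tau_j/(\Lambda|\mathbf b_i|)\rfloor\}$. The thinned lattice is $\mathbf k+\sum_i\mathbb Z\,\nu_i\mathbf b_i$. Let $\mathcal S_j$ be the set of its points with $|q|\le\delta_{j-1}\Lambda$ if $j\ge1$, and with $q\le\delta_0\Lambda$ if $j=0$. All of these points have $|\xi|<K_+$.

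**Lemma 5.** *Up to a negligible error,*

$$n[R_{w_j}-R_{w_{j-1}}]=\nu_1\nu_2\nu_3\sum_{\xi\in\mathcal S_j}\Phi_j(\xi). \tag{14}$$

*Here $|\mathcal S_0|=\tilde O(1)$, and $|\mathcal S_j|=\tilde O\big(\delta_j^{-1}\min\{\delta_j^{-1},|\mathbf a_3|\}\big)$ for $j\ge1$.*

*Likewise, the sum (10) for $R_\chi-R_{w_j}$ may be restricted, with negligible error in trace norm, to the set $\mathcal T_j$ of all lattice points with $|q|\le\delta_j\Lambda$. This set has $\tilde O(N)(\delta_j+1/L)$ elements.*

*Proof.* Thin one direction $\mathbf b=\mathbf b_i$ at a time. If $\nu=\nu_i$ equals 1, nothing changes. Otherwise $\nu|\mathbf b|\le\tau_j/\Lambda$. On a lattice line put $\phi(t)=\Phi_j(\xi+t\mathbf b)$. Poisson summation gives

$$\nu\sum_{t\in\mathbb Z}\phi(\nu t)-\sum_{t\in\mathbb Z}\phi(t)=\sum_{m\notin\nu\mathbb Z}\hat\phi(2\pi m/\nu).$$

Shift the Fourier integral to $\mathrm{Im}\,t=\pm\tau_j/|\mathbf b|$. The $m$-th term is then at most $e^{-2\pi|m|\Lambda}$ times the integral of the right side of (13) along the line. Summing over the lines, with the weights $\nu_i$ of the directions already thinned, gives an error $\tilde O(\kappa N)e^{-\Lambda}$.

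For $j\ge1$ we have $|w_j-w_{j-1}|\le e^{-|q|/\delta_{j-1}}$. Also $w_0\le e^{-q/\delta_0}$ and $|\chi-w_j|\le e^{-|q|/\delta_j}$. Together with (6) and (11), these show that the omitted points contribute negligibly.

To count points, consider a lattice with spacings $g_1\asymp g_2\asymp g$ and $g_3$ along the $\mathbf b_i$, all bounded. At most $CK/g_3$ of its planes parallel to $\mathbf b_1,\mathbf b_2$ meet the shell $|q|\le\Delta$. Each cuts the shell in an annulus or disc of area at most $CK\Delta$ and perimeter at most $CK$. The shell therefore contains at most

$$\frac{CK^2(\Delta+g)}{g^2g_3}$$

points.

For $\mathcal S_j$, insert $\Delta=2\delta_j\Lambda$, $g\ge c\tau_j/\Lambda$ and $g_3\ge c\max\{\tau_j/\Lambda,1/|\mathbf a_3|\}$. For $\mathcal T_j$, insert $g\asymp1/L$ and $g_3\asymp1/|\mathbf a_3|$. Finally, $|\mathcal S_0|\le C(K\Lambda/\tau_0)^3$. ∎

Each sample adds one product on an FFT grid and $N$ small outer products. This takes $\tilde O(N)$ operations beyond the linear solves.

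### 4.4 LAPW1: Setup and solution of the linear systems

#### 4.4.1 Applying $H$ and $S$

As in [6, 7], the matrices are never formed. The interstitial parts of (3) are convolutions with the Fourier coefficients of $1_{\rm IR}$ and $V1_{\rm IR}$, and are applied by FFT. The values entering $t_I$ are

$$4\pi i^l\,\Omega^{-1/2}\sum_{\mathbf G}\big[c_{\mathbf G}\,j_l(|\xi|s_I)\,Y_{lm}^*(\hat\xi)\big]e^{i\mathbf G\cdot\mathbf R_I}. \tag{15}$$

The slopes are the same sums with $|\xi|j_l'$ in place of $j_l$. For each radius and each $(l,m)$, this is one Fourier series evaluated at up to $N$ points.

The nonuniform FFT [20] evaluates a series with coefficients in a box of $M$ frequencies at $N$ points, or computes the adjoint sum, in $(M+N)\,\mathrm{polylog}(M/\eta)$ operations. Its error is at most $\eta$ times the $\ell^1$ norm of the input. The adjoint sum also gives the Fourier coefficients of $1_{\rm IR}$, which are structure factors times spherical form factors.

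Take $\eta=e^{-\Lambda}$, and use one fixed approximation to (15) together with its exact adjoint. Then $H$ and $S$ are Hermitian, negligibly perturbed, and applied in $\tilde O(N)$ operations.

#### 4.4.2 Iterative solution

Let $w$ be $\chi$ or $\tilde w_j$. On the space $|\xi|\le K_+$,

$$\mathcal G_w=w^{1/2}M^{-1}w^{1/2},\qquad M=1+w^{1/2}(A-1)w^{1/2}.$$

Write $M_\lambda$ for this matrix when $A=A_\lambda$, and $M(z)$ when $A=A(z)$. We have

$$\langle y,M_0y\rangle=|w^{1/2}y|_w^2+\sum_{w(\xi)=0}|y_\xi|^2 .$$

This is at least $\sum(1-w)|y|^2$. By (7), it is also at least $c(K^6\kappa)^{-1}\sum w|y|^2$. Hence

$$c\,(K^6\kappa)^{-1}\le M_0\le CK^4. \tag{16}$$

By the proof of Lemma 2, the singular values of $M_0^{-1/2}M(z)M_0^{-1/2}$ lie in $[1/\gamma,\,C\Lambda]$.

Suppose that $Q$ is Hermitian and $cM_0^{-1}\le Q\le CM_0^{-1}$. Apply conjugate gradients with preconditioner $Q$ to

$$M(z)^*QM(z)\,y=M(z)^*Q\,b .$$

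The preconditioned condition number is $O(\gamma^2\Lambda^2)$. So $\tilde O(1)$ iterations reduce the error by $e^{-\Lambda}$.

By (16), a Chebyshev polynomial in $M_0$ of degree $\tilde O(\sqrt\kappa)$ is such a $Q$. **Every solve therefore costs $\tilde O(\sqrt\kappa\,N)$ operations.**

#### 4.4.3 A preconditioner that removes $\kappa$

**Lemma 6.** *For $w=\tilde w_0$, a Hermitian $Q$ with $cM_0^{-1}\le Q\le CM_0^{-1}$ can be constructed and applied in $\tilde O(N)$ operations.*

*Proof.* We first show that $\tilde O(1)$ solves with $M_\lambda$ yield a fast approximation of $M_\lambda^{-1}$. Let $\mathcal G=\mathcal G_{w_0}$, with $A=A_\lambda$.

*Step 1: interpolating the columns.* Let $g_{\mathbf G}(\xi)$ be the matrix element of $\mathcal G$ in row $\xi+\mathbf G$ and column $\xi$. By the relabeling of Section 4.3.3 and Lemma 3, the vector $g(\xi)\in\ell^2$ is analytic for $|\mathrm{Im}\,\xi|\le\tau_0$. Its norm there is $\tilde O(\kappa)$.

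Cover the lattice points $|\xi|\le K_+$ by $\tilde O(1)$ disjoint boxes, each with $m_i=\max\{1,\lfloor c_2\tau_0/|\mathbf b_i|\rfloor\}$ points along $\mathbf b_i$. Put $m=\lceil c_3\Lambda\rceil$. In a direction with $m_i\le2m$, take all points as nodes. Otherwise take $m$ nodes with step $\lfloor m_i/m\rfloor$.

Tensor-product Lagrange interpolation at these nodes reproduces polynomials of degree less than $m$ on the lattice points of the box. Its Lebesgue constant is at most $C^m$, because in one direction it is at most $(4m)^{m-1}/(m-1)!$.

By Cauchy's estimates, a Taylor polynomial of degree less than $m$ approximates $g$ on the box to within $\tilde O(\kappa)(3c_2)^m$. For small $c_2$, the interpolation error is therefore $\tilde O(\kappa)e^{-m}$, which is negligible.

The nodal values are obtained by solves with the truncated weight. By (9), their errors are $\tilde O(1)(N\kappa)^Ce^{-\Lambda}$. Choose $c_3$ so small that the Lebesgue constant is at most $Ce^{\Lambda/2}$. These errors then remain negligible after interpolation.

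*Step 2: applying the interpolant.* Let $\ell_\beta$ be the Lagrange function of the node $\beta$, set to zero outside its box. The plane-wave block of $\mathcal G$ is approximated by

$$b\mapsto\sum_\beta\sum_\xi g_{\xi'-\xi}(\beta)\,\ell_\beta(\xi)\,b_\xi,\qquad|\xi|,|\xi'|\le K_+ .$$

This is a sum of $\tilde O(1)$ convolutions, so it costs $\tilde O(N)$. There are $O(K^3N)$ columns, each with negligible error, so the error in operator norm is negligible.

The local-orbital block of $A_\lambda$ is $(1+\lambda)$ times the identity. Block elimination therefore recovers all of $\mathcal G$ from its plane-wave block, with $O(1)$ further applications of $A_\lambda$.

Insert the Hermitian part of this approximation into the identity

$$M_\lambda^{-1}=1-w^{1/2}(A_\lambda-1)w^{1/2}+w^{1/2}(A_\lambda-1)\,\mathcal G_w\,(A_\lambda-1)w^{1/2}.$$

We obtain $Q_\lambda$ with $\|Q_\lambda-M_\lambda^{-1}\|$ negligible. Since $M_\lambda\le CK^4$, it follows that $\frac12M_\lambda^{-1}\le Q_\lambda\le\frac32M_\lambda^{-1}$.

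*Step 3: continuation in $\lambda$.* We have $M_\lambda=M_0+\lambda w$. Thus $1\le M_1\le CK^4$, and the solves needed for $Q_1$ cost $\tilde O(N)$ without preconditioning.

Next, $M_{\lambda/2}\le M_\lambda\le2M_{\lambda/2}$. So $Q_\lambda$ preconditions the solves needed for $Q_{\lambda/2}$, with condition number at most 6. Errors do not accumulate, because $Q_\lambda$ serves only as a preconditioner.

After $O(K)$ halvings, $\lambda\le(K^6\kappa)^{-1}$. Then (16) gives $M_0\le M_\lambda\le CM_0$, and we take $Q=Q_\lambda$. ∎

## 5 Results

### 5.1 Total cost

The *soft-cutoff problem* is

$$(H+p_0)\,x_i=\tilde\epsilon_i\,S\,x_i,\qquad|\xi|\le K_+ . \tag{17}$$

It differs from a conventional calculation with cutoff $K_+$ only by the diagonal term $p_0$ of Eq. (5). Write $\epsilon_i(K')$ and $\mathcal F(K')$ for the eigenvalues and grand potential of the conventional calculation with cutoff $K'$. Write $\tilde{\mathcal F}$ for the grand potential of (17).

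**Theorem.** *Under the assumptions of Sections 3 and 4.1, the following hold for each $F$ of Section 2.*

**(a) Soft cutoff.** *The density $n_F$ of (17) can be computed deterministically, with error at most $\varepsilon N$, in*

$$\tilde O(N)$$

*operations. For every index $i$ up to the dimension at cutoff $K_-$,*

$$\epsilon_i(K_+)\le\tilde\epsilon_i\le\epsilon_i(K_-)+\varepsilon,\qquad\text{and}\qquad\mathcal F(K_+)\le\tilde{\mathcal F}\le\mathcal F(K_-)+\varepsilon N .$$

**(b) Conventional cutoff.** *The density $n_F$ of the unmodified FP-LAPW problem can be computed deterministically, with error at most $\varepsilon N$, in*

$$\tilde O\big(\sqrt\kappa\;N\min\{N/L,\ \varepsilon^{-2}\}\big)$$

*operations. In particular, $\tilde O(\sqrt\kappa\,N^{5/3})$ operations suffice for bulk cells and $\tilde O(\sqrt\kappa\,N^{3/2})$ for slabs.*

**(c) Conventional cutoff, randomized.** *The same density can be computed with expected error at most $\varepsilon N$ in $\tilde O(\kappa^{3/2}N/\varepsilon)$ operations.*

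*Proof.* (a) Lemma 4 applies to (17), whose resolvent is $R_{\tilde w_0}$. By (6), (10) and (11), this differs negligibly from $R_{w_0}$ in trace norm. Evaluate

$$R_{w_0}=R_{w_{-1}}+(R_{w_0}-R_{w_{-1}})$$

by (14). This takes $\tilde O(1)$ solves. Each costs $\tilde O(N)$, by Section 4.4.2 and Lemma 6.

The lower eigenvalue bound follows from $p_0\ge0$ and the min–max principle. On the subspace $|\xi|\le K_-$, Eqs. (4) and (6) give $p_0\le\kappa e^{-\Lambda}S$. Hence $\tilde\epsilon_i\le\epsilon_i(K_-)+\kappa e^{-\Lambda}$. The bounds on $\tilde{\mathcal F}$ follow because the third function $F$ is negative, increasing and 1-Lipschitz.

(b) Let $j_*$ be the first level with $\delta_{j_*}\le1/L$. Use (14) for the levels $0,\dots,j_*$ of (12), and sum the last term over $\mathcal T_{j_*}$. By Lemma 5, each of the $O(\log N)$ terms needs $\tilde O(L|\mathbf a_3|)=\tilde O(N/L)$ solves. Each solve costs $\tilde O(\sqrt\kappa N)$, and all errors are negligible.

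For the second bound, fix a threshold $\delta_*$. If $\delta_*\le1/L$, the algorithm just described needs only $\tilde O(L^2)\le\tilde O(\delta_*^{-2})$ solves. Otherwise stop at the first level with $\delta_{j_*}\le\delta_*$. The levels up to $j_*$ need $\tilde O(\delta_*^{-2})$ solves, and $|\mathcal T_{j_*}|=\tilde O(N\delta_*)$.

The remainder $R_\chi-R_{w_{j_*}}$ has operator norm at most $2\gamma$. Up to a negligible error in trace norm, it has rank at most $|\mathcal T_{j_*}|$. Its trace norm is therefore $\tilde O(N\delta_*)$, plus a negligible term. With $\delta_*=\varepsilon/\tilde O(1)$ it can be dropped.

(c) Proceed as in the second part of (b), with $\delta_*=\sqrt{\varepsilon/\kappa}$. This takes $\tilde O(\kappa/\varepsilon)$ solves. If $\delta_*\le1/L$ we are done. Otherwise estimate the remainder by random signs, as in [13].

Write $w=w_{j_*}$ and $\mathcal T=\mathcal T_{j_*}$. With independent uniform signs $s_\xi=\pm1$, form

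$$y=\sum_{\xi\in\mathcal T}s_\xi\,(\chi-w)(\xi)\,y_\chi(\xi,z),\qquad y'=\sum_{\xi\in\mathcal T}s_\xi\,y_w(\xi,\bar z).$$

By linearity, each needs only one solve. The expectation of $n[y,y']$ is the density of the remainder, restricted to $\mathcal T$.

For complex numbers $a_\xi,a'_\xi$,

$$\mathrm{Var}\Big(\sum s_\xi a_\xi\;\overline{\sum s_\xi a'_\xi}\Big)\le2\sum|a_\xi|^2\sum|a'_\xi|^2 .$$

Apply this at each interstitial point and to each entry of each $\rho_I$. By the Cauchy–Schwarz inequality, the mean of $m$ independent copies has expected error at most

$$\frac C{\sqrt m}\Big(\sum_{\mathcal T}\|y_\chi\|^2\Big)^{1/2}\Big(\sum_{\mathcal T}\|y_w\|^2\Big)^{1/2}\le\frac{\tilde O(\kappa N\delta_*)}{\sqrt m},$$

where (11) was used. Hence $m=\tilde O(\kappa^2\delta_*^2/\varepsilon^2)=\tilde O(\kappa/\varepsilon)$ suffices. Multiplying by the cost of a solve proves (c). ∎

### 5.2 Fermi level and insulators

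Suppose that the electron number $N_e$ is prescribed and that the Fermi level lies in $[-C_0,C_0]$. In (a) or (b), bisect in $\mu$ until the computed charge is within $2\varepsilon N$ of $N_e$. Until then, the computed charge is on the correct side of $N_e$. The exact charge has Lipschitz constant $CK^3N/T$ in $\mu$, so $O(\Lambda)$ steps suffice.

The density operator is monotone in $\mu$. The distance between two exact densities therefore equals the difference of their charges, and the final error is at most $4\varepsilon N$.

If no eigenvalue lies within $\Delta\le1$ of $\mu$, take $T=\Delta/\log(CK^3/\varepsilon)$. The Fermi density is then within $\varepsilon N$ of the zero-temperature density. So (b) and (c) also hold for insulators at zero temperature, with $1/\Delta$ in place of $1/T$.

### 5.3 Comparison of computational costs

The table lists the cost of one density evaluation for a bulk cell. The cutoff and temperature are fixed, and powers of $\log(N/\varepsilon)$ are omitted.

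| Approach | Cutoff | Cost |
|---|---|---|
| Direct or iterative diagonalization [1, 4–7] | conventional | $N^3$ |
| Fermi function applied to every basis vector | conventional | $N^2$ |
| Random vectors, as in [13] | conventional | $N/\varepsilon^2$ |
| Theorem (b), deterministic | conventional | $\min\{N^{5/3},N/\varepsilon^2\}$ |
| Theorem (c), randomized | conventional | $N/\varepsilon$ |
| Theorem (a), deterministic | soft | $N$ |

Part (a) loses no variational accuracy. To match a conventional calculation with cutoff $K_0$, take $K=K_0+\sigma$. Part (a) is also polynomial in the cutoff, whereas (b) and (c) retain a power of $\kappa$.

The polynomials hidden in $\tilde O$ have high degree and have not been optimized. The theorem therefore does not predict the size at which these algorithms overtake an existing code. Rounding errors, forces and the number of self-consistency cycles are not analysed.

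## 6 Summary

The two steps that dominate an FP-LAPW cycle do not require cubic work. With a soft cutoff, they can be replaced by a number of linear solves that grows only polylogarithmically with the number of atoms, each of nearly linear cost. The near linear dependence of the basis then enters only through $\log\kappa$. The conventional sharp cutoff is recovered from corrections on thin shells of reciprocal space, at a cost of $N^{5/3}$ for bulk cells and $N^{3/2}$ for slabs, up to logarithms.
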